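\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Linearization without counting small divisors]
{Linearization of analytic and ultradifferentiable germs without counting small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Siegel's center problem, Brjuno condition, logarithmic derivative, Gevrey classes}

\begin{abstract}
We give a short proof of the linearization theorems of Carletti and Marmi for germs of diffeomorphisms of $(\mathbb{C},0)$. We estimate $\log H'$ instead of the linearization $H$. This replaces the divisors $\lambda^n-1$ by $n(\lambda^n-1)$, which by Legendre's theorem can be small only when $n$ is a multiple of the denominator of a convergent. One induction then suffices, with no counting lemma and no iterated changes of variable.

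In the analytic case we obtain Yoccoz's lower bound with an explicit constant: $\log R(\omega)\ge -B(\omega)-\log(8e)$.

In the ultradifferentiable case the same estimate gives all three sufficient conditions of Carletti and Marmi, including those weaker than Brjuno's.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Siegel center problem in one variable. Fix $\omega\in\mathbb{R}\setminus\mathbb{Q}$, put $\lambda=e^{2\pi i\omega}$, and let $F(z)=\sum_{n\ge1}f_nz^n$ be a formal series with $f_1=\lambda$. There is exactly one formal series $H(z)=\sum_{n\ge1}h_nz^n$ with $h_1=1$ and
\begin{equation}
\label{conj}
H(\lambda z)=F(H(z)),
\end{equation}
called the \emph{linearization} of $F$. The problem is to bound the growth of the $h_n$ in terms of the $f_n$ and of the continued fraction of $\omega$. We write $a_k$ for the partial quotients of $\omega$, $p_k/q_k$ for its convergents and $B(\omega)$ for its Brjuno sum (see Appendix \ref{appcf}).

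For analytic $F$, the convergence of $H$ was proved by Siegel \cite{Siegel} for Diophantine $\omega$, and by Brjuno \cite{Brjuno} whenever $B(\omega)<\infty$. Yoccoz \cite{Yoccoz} showed by renormalization that the radius of convergence of $H$ is at least $e^{-B(\omega)-C}$, with $C$ universal, when $F$ is univalent in the unit disk. He also showed that only the value of $C$ can be improved. Carletti and Marmi \cite{CM} recovered the lower bound from the power series, by means of a lemma of Davie \cite{Davie}. They went on to treat ultradifferentiable classes. There $H$ lies in the class of $F$ under the Brjuno condition, and in a prescribed larger class under weaker conditions. These results are Theorems \ref{analytic} and \ref{ultra} below.

Other proofs proceed by successive normalizations. Bernard \cite{Bernard} gives a short account of Brjuno's iteration, which does not reach the coefficient $1$ in front of $B(\omega)$. Giorgilli, Locatelli and Sansottera \cite{GLS} reach it using Lie transforms. Recently Gaiv\~ao and Morgadinho \cite{GM} obtained it, together with the ultradifferentiable theorem for Brjuno numbers, by a KAM scheme adapted to the convergents. The majorant series proofs have to control how often small divisors recur in a product, which is the purpose of the counting lemmas of Siegel, Brjuno and Davie. The iterative proofs have to control infinitely many changes of variable on shrinking disks.

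We avoid both tasks by estimating the coefficients of $\log H'$. Their recurrence has the divisors $n(\lambda^n-1)$. By Legendre's theorem, such a divisor has modulus less than $1$ only if $n$ is a multiple of some $q_k$ for which this modulus is at least $1/a_{k+1}$. The divisors are therefore absorbed by the weights
\begin{equation}
\label{weights}
W_n=\prod_{k\ge0}a_{k+1}^{\lfloor n/q_k\rfloor},\qquad n\ge0 .
\end{equation}
The resulting bound (Proposition \ref{estimate}) holds for every irrational $\omega$ and gives both theorems. Besides two textbook facts on continued fractions, we quote only Bieberbach's classical bound on $F''/F'$, which serves to make the constant in Theorem \ref{analytic} universal. De Branges's theorem, used in \cite{CM}, is not needed.

Two ideas are borrowed. The first is to differentiate the conjugacy equation, and we take it from Herman. The cohomological equation for the logarithm of the derivative of the conjugacy is basic in \cite{Herman79}. In \cite{Herman85} he used the Schwarzian derivative to offset the loss of derivatives for a class of Diophantine rotation numbers. The second is to use a supermultiplicative weight whose successive ratios dominate the inverse divisors, as in \cite{Davie,CM}. The exponent $\lfloor n/q_k\rfloor$ is the elementary part of Davie's counting function. Our contribution, which we have not found in the literature, is the observation that after differentiation this elementary part is enough, for all irrational $\omega$ and with the sharp coefficient.

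\section{The Siegel center problem}

We begin with a formal computation. Since $H'(0)=1$ and $F'(0)\ne0$, we can define formal series
\begin{equation*}
L=\log H'=\sum_{n\ge1}l_nz^n,\qquad
G=\frac{F''}{F'}=\sum_{m\ge1}g_mz^{m-1}.
\end{equation*}
Differentiating \eqref{conj} gives $\lambda H'(\lambda z)=F'(H(z))H'(z)$. The logarithmic derivative of this identity is
\begin{equation*}
\lambda L'(\lambda z)-L'(z)=G(H(z))\,H'(z).
\end{equation*}
Set $V_m=(H/z)^{m-1}H'=\sum_{i\ge0}v_{m,i}z^i$, so that the right hand side is $\sum_{m\ge1}g_mz^{m-1}V_m$. Comparing the coefficients of $z^{j-1}$ we find
\begin{equation}
\label{recurrence}
j(\lambda^j-1)\,l_j=\sum_{m=1}^{j}g_m\,v_{m,j-m},\qquad j\ge1 .
\end{equation}

By Lemma \ref{arith}, the weights \eqref{weights} are non-decreasing and satisfy
\begin{equation}
\label{Wprop}
W_0=1,\qquad W_iW_j\le W_{i+j},\qquad W_{j-1}\le j\,|\lambda^j-1|\,W_j\quad(j\ge1).
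\end{equation}
Nothing else about $\omega$ enters the following estimate.

\begin{proposition}
\label{estimate}
Let $(\mu_n)_{n\ge0}$ be positive numbers with $\mu_0=1$ and $\mu_i\mu_j\le\mu_{i+j}$ for all $i,j\ge0$. Suppose that $|g_m|\le A^m\mu_m$ for some $A>0$ and all $m\ge1$. Then
\begin{equation}
\label{bound}
(n+1)\,|h_{n+1}|\le e\,(2eA)^n\mu_nW_n\qquad\text{for all }n\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $r=1/(2eA)$. For a formal series $u=\sum_{j\ge0}u_jz^j$ put
\begin{equation*}
\|u\|_n=\sum_{j=0}^n\frac{|u_j|\,r^j}{\mu_jW_j}.
\end{equation*}
We have $\|1\|_n=1$, and $\|uv\|_n\le\|u\|_n\|v\|_n$ because the sequence $(\mu_jW_j)$ is supermultiplicative. The coefficients of $z^j$ in $H/z$ and in $H'=e^L$ are $h_{j+1}$ and $(j+1)h_{j+1}$. Hence
\begin{equation}
\label{exp}
\|H/z\|_n\le\|H'\|_n\le e^{\|L\|_n}.
\end{equation}

We show by induction that $\|L\|_n\le1$. Clearly $\|L\|_0=0$. If $\|L\|_{n-1}\le1$, then \eqref{exp} gives $\|V_m\|_{n-1}\le e^m$ for all $m\ge1$. For $j\ge1$, \eqref{recurrence} and \eqref{Wprop} give
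\begin{equation*}
\frac{|l_j|\,r^j}{\mu_jW_j}
\le\frac{r^j}{\mu_jW_{j-1}}\sum_{m=1}^jA^m\mu_m|v_{m,j-m}|
\le\sum_{m=1}^j(Ar)^m\,\frac{|v_{m,j-m}|\,r^{j-m}}{\mu_{j-m}W_{j-m}},
\end{equation*}
where the second step uses $\mu_j\ge\mu_m\mu_{j-m}$ and $W_{j-1}\ge W_{j-m}$. Now sum over $1\le j\le n$. Since $j-m\le n-1$, we get
\begin{equation*}
\|L\|_n\le\sum_{m=1}^n(Ar)^m\|V_m\|_{n-1}\le\sum_{m=1}^n2^{-m}\le1 .
\end{equation*}
This completes the induction. By \eqref{exp} we have $\|H'\|_n\le e$, and the last term of this sum gives \eqref{bound}.
\end{proof}

\subsection{The analytic case: Yoccoz's lower bound with an explicit constant}

Denote by $S_\lambda$ the set of univalent maps $F$ on the unit disk with $F(0)=0$ and $F'(0)=\lambda$. Write $R(F)$ for the radius of convergence of the linearization of $F$, and set $R(\omega)=\inf_{F\in S_\lambda}R(F)$.

\begin{theorem}[Yoccoz's lower bound \cite{Yoccoz,CM}]
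\label{analytic}
For every Brjuno number $\omega$,
\begin{equation*}
\log R(\omega)\ge-B(\omega)-\log(8e).
\end{equation*}
\end{theorem}

We use Bieberbach's inequality \cite[Theorem 2.4]{Duren}: if $F$ is univalent in the unit disk, then
\begin{equation*}
\left|\frac{zF''(z)}{F'(z)}-\frac{2|z|^2}{1-|z|^2}\right|\le\frac{4|z|}{1-|z|^2},\qquad |z|<1 .
\end{equation*}

\begin{proof}
For $F\in S_\lambda$ this inequality gives $|G(z)|\le(4+2|z|)/(1-|z|^2)$. Thus $|g_1|=|G(0)|\le4$, and $|G|\le8$ on the circle $|z|=1/2$. By Cauchy's estimate, $|g_m|\le8\cdot2^{m-1}\le4^m$ for $m\ge2$. So Proposition \ref{estimate} applies with $A=4$ and $\mu_n\equiv1$. Together with Lemma \ref{arith}(2) it yields
\begin{equation*}
|h_{n+1}|\le e\,(8e)^nW_n\le e\,\bigl(8e\cdot e^{B(\omega)}\bigr)^n .
\end{equation*}
Hence $R(F)\ge e^{-B(\omega)}/(8e)$.
\end{proof}

\subsection{The ultradifferentiable case}

\begin{definition}
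Given positive numbers $(M_n)_{n\ge1}$, the class $z\mathbb{C}[[z]]_{(M_n)}$ consists of the series $\sum_{n\ge1}u_nz^n$ that satisfy $|u_n|\le c_1c_2^nM_n$ for some $c_1,c_2>0$ and all $n\ge1$. We call $(M_n)$ \emph{admissible} if $M_nM_m\le M_{n+m-1}$ for all $n,m\ge1$.
\end{definition}

The sequence $M_n\equiv1$ gives the convergent series, and $M_n=(n!)^s$ gives the Gevrey--$s$ class. The sequences in \cite{CM} are required to be admissible and to satisfy three further conditions: $\inf M_n^{1/n}>0$, a bound $M_{n+1}\le C_1^{n+1}M_n$, and logarithmic convexity. We do not use these three. The arithmetical conditions involve the truncated Brjuno sums
\begin{equation*}
B_n(\omega)=\sum_{k\ge0,\ q_k\le n}\frac{\log q_{k+1}}{q_k}.
\end{equation*}

\begin{theorem}[Carletti and Marmi \cite{CM}]
\label{ultra}
Let $(M_n)$ and $(N_n)$ be admissible. The linearization $H$ of $F$ belongs to $z\mathbb{C}[[z]]_{(M_n)}$ in each of the following cases.
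\begin{enumerate}
\item $F\in z\mathbb{C}[[z]]_{(M_n)}$ and $B(\omega)<\infty$.
\item $F$ is convergent and
\begin{equation*}
\limsup_{n\to\infty}\Bigl(B_n(\omega)-\frac1n\log M_n\Bigr)<+\infty .
\end{equation*}
\item $F\in z\mathbb{C}[[z]]_{(N_n)}$ and
\begin{equation}
\label{MN}
\limsup_{n\to\infty}\Bigl(B_n(\omega)-\frac1n\log\frac{M_n}{N_n}\Bigr)<+\infty .
\end{equation}
\end{enumerate}
\end{theorem}

In \cite{CM}, case (3) also assumes that $M_n\ge N_n$ for large $n$. This is not needed either.

\begin{proof}
Cases (1) and (2) follow from (3) by taking $N_n=M_n$ and $N_n\equiv1$ respectively. In case (3), put $\mu_0=1$ and $\mu_n=N_{n+1}$ for $n\ge1$. Admissibility gives $\mu_i\mu_j\le\mu_{i+j}$. Since $F\in z\mathbb{C}[[z]]_{(N_n)}$, there is $c>0$ with $m(m+1)|f_{m+1}|\le c^m\mu_m$ for all $m\ge1$. The coefficient of $z^{m-1}$ in $F'G=F''$ reads
\begin{equation*}
\lambda g_m=m(m+1)f_{m+1}-\sum_{j=1}^{m-1}(j+1)f_{j+1}\,g_{m-j}.
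\end{equation*}
If $|g_i|\le(2c)^i\mu_i$ for $1\le i<m$, it follows that
\begin{equation*}
|g_m|\le c^m\mu_m\Bigl(1+\sum_{j=1}^{m-1}2^{m-j}\Bigr)\le(2c)^m\mu_m .
\end{equation*}
So this bound holds for all $m$, and Proposition \ref{estimate} applies with $A=2c$. By Lemma \ref{arith} we have $W_{n-1}\le W_n\le e^{nB_n(\omega)}$, and therefore
\begin{equation*}
|h_n|\le e\,(4ec)^{n-1}N_n\,e^{nB_n(\omega)},\qquad n\ge2 .
\end{equation*}
By \eqref{MN} there is a constant $D$ such that $N_ne^{nB_n(\omega)}\le e^{Dn}M_n$ for all $n\ge1$. Hence $H\in z\mathbb{C}[[z]]_{(M_n)}$.
\end{proof}

\appendix

\section{Continued fractions}
\label{appcf}

Let $\omega=[a_0,a_1,a_2,\ldots]$ be irrational. Its convergents $p_k/q_k=[a_0,\ldots,a_k]$, $k\ge0$, are written in lowest terms. Their denominators are given by
\begin{equation*}
q_{-1}=0,\qquad q_0=1,\qquad q_{k+1}=a_{k+1}q_k+q_{k-1}.
\end{equation*}
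In particular
\begin{equation}
\label{aq}
1\le a_{k+1}\le q_{k+1}\le(a_{k+1}+1)\,q_k,\qquad k\ge0 .
\end{equation}
The \emph{Brjuno sum} is $B(\omega)=\sum_{k\ge0}q_k^{-1}\log q_{k+1}$, and $\omega$ is a \emph{Brjuno number} when it is finite. We need two classical facts \cite[Theorems 13 and 19]{Khinchin}.

\begin{lemma}
\label{lower}
For all $k\ge0$ one has $\displaystyle\Bigl|\omega-\frac{p_k}{q_k}\Bigr|>\frac1{q_k(q_k+q_{k+1})}$.
\end{lemma}

\begin{lemma}[Legendre]
\label{legendre}
If $p$ and $n\ge1$ are integers with $|\omega-p/n|<1/(2n^2)$, then $p/n=p_k/q_k$ for some $k\ge0$. In particular $q_k$ divides $n$.
\end{lemma}

The fraction $p/n$ need not be in lowest terms, since reducing it preserves the hypothesis.

\section{The weights}

\begin{lemma}
\label{arith}
The weights $W_n=\prod_{k\ge0}a_{k+1}^{\lfloor n/q_k\rfloor}$ have the following properties.
\begin{enumerate}
\item $1=W_0\le W_1\le W_2\le\cdots$, and $W_iW_j\le W_{i+j}$ for all $i,j\ge0$.
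\item $\log W_n\le nB_n(\omega)\le nB(\omega)$ for all $n\ge1$.
\item $W_{n-1}\le n\,|\lambda^n-1|\,W_n$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) follows from $a_{k+1}\ge1$ and $\lfloor x\rfloor+\lfloor y\rfloor\le\lfloor x+y\rfloor$. Property (2) holds because only the indices with $q_k\le n$ contribute to $W_n$, and $a_{k+1}\le q_{k+1}$.

If $n|\lambda^n-1|\ge1$, then (3) follows from (1). Otherwise let $p$ be the integer nearest to $n\omega$. Then
\begin{equation*}
1>n\,|\lambda^n-1|=2n\,|\sin\pi(n\omega-p)|\ge4n^2\Bigl|\omega-\frac pn\Bigr| .
\end{equation*}
By Lemma \ref{legendre}, $p/n=p_k/q_k$ for some $k$, and $q_k$ divides $n$. Thus $\lfloor n/q_k\rfloor=\lfloor(n-1)/q_k\rfloor+1$, so that $W_n\ge a_{k+1}W_{n-1}$. Finally, by Lemma \ref{lower} and \eqref{aq},
\begin{equation*}
n\,|\lambda^n-1|\ge4q_k^2\Bigl|\omega-\frac{p_k}{q_k}\Bigr|
>\frac{4q_k}{q_k+q_{k+1}}\ge\frac4{a_{k+1}+2}\ge\frac1{a_{k+1}}\ge\frac{W_{n-1}}{W_n}.\qedhere
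\end{equation*}
\end{proof}

\end{document}
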